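\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Aut{\textup{Aut}}
\def\Gal{\textup{Gal}}
\def\GL{\textup{GL}}
\def\SL{\textup{SL}}
\def\Ker{\textup{Ker}}
\def\Lie{\textup{Lie}}
\def\Fp{\mathbb F_p}

\begin{document}
\title[Galois covers of tori and Abhyankar's problem]{On Galois covers of tori in positive characteristic and Abhyankar's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X=\mathbb G_{m,k}^t\times\mathbb A_k^{n-t}$. Abhyankar proposed a description of the Galois groups of the connected finite \'etale covers of $X$. Harbater and van der Put disproved it by showing that, in such a group, the subgroup generated by the $p$-elements must have an abelian supplement. We show that their condition is not sufficient. For every $p$ there is a solvable counterexample, and it is a semidirect product of a quasi-$p$ group by an abelian group of rank $2$. For $p\ge 5$ we then give a necessary and sufficient condition for all groups whose quasi-$p$ part is, modulo a normal $p$-subgroup, a central product of quasi-simple groups of Lie type in characteristic $p$. In particular, for $p$ large in terms of $N$, we determine which finite subgroups of $\GL_N(\overline{\mathbb F}_p)$ and which compact $p$-adic linear groups of degree $N$ are quotients of $\pi_1(X)$. For arbitrary finite groups we prove only a necessary condition.

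\bigskip\noindent
{\bf KEY WORDS:} Abhyankar's Conjecture, embedding problem, \'etale, fundamental group, Galois cover, Lang torsor, parabolic subgroup, torus, wild ramification.

\bigskip\noindent
{\bf MSC 2020:} 12F12, 14E20, 14F35, 14G17, and 20G40.

\section{Introduction}\label{S1}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a finite group $G$, let $p(G)$ be the subgroup generated by its $p$-subgroups. We call $G$ quasi-$p$ if $G=p(G)$. In 1957 Abhyankar conjectured that $G$ is the Galois group of a connected \'etale cover of a smooth affine curve over $k$ as soon as $G/p(G)$ is (see \cite{Ab1}). For the affine line this was proved by Serre for solvable groups and by Raynaud in general (see \cite{Se} and \cite{Ra}). Harbater proved it for all affine curves (see \cite{Ha1}). Pop showed that, over such a curve, every finite embedding problem with quasi-$p$ kernel has a proper solution (see \cite{Po}).

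The first varieties to consider in higher dimension are the complements of $t+1\le n+1$ hyperplanes in general position in $\mathbb P^n_k$, that is,
$$X_{t,n}:=\mathbb G_{m,k}^t\times\mathbb A_k^{n-t}.$$
Abhyankar's Global Conjecture predicted that $G$ occurs over $X_{t,n}$ iff $G/p(G)$ is abelian and generated by $t$ elements (see \cite{Ab2} and the survey \cite{HOPS}). Harbater and van der Put found a further restriction by using valuations of higher rank (see \cite{HvdP}):

\medskip
{\bf (HP)} {\it We have $G=p(G)B$ for an abelian subgroup $B$ of order prime to $p$ that is generated by $t$ elements.}

\medskip\noindent
Together with the examples in Guralnick's appendix to \cite{HvdP}, this disproved the conjecture for $t\ge 2$. It left the following question, which as far as we know has not been answered in the literature.

\begin{question}\label{Q1}
Is every finite group that satisfies (HP) the Galois group of a connected \'etale cover of $X_{t,n}$? If not, what is the correct condition?
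\end{question}

The answer to the first part is negative, already for a small group.

\begin{example}\label{EX1}
Let $p$ be odd. Let $(\mathbb Z/2\mathbb Z)^2$ act on $\SL_2(\Fp)$ through conjugation by the anticommuting matrices $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The group $G:=\SL_2(\Fp)\rtimes(\mathbb Z/2\mathbb Z)^2$ satisfies (HP) for $t\ge 2$, but it occurs over no $X_{t,n}$.
\end{example}

The reason is that every abelian supplement of $\SL_2(\Fp)$ in $G$ contains two elements that act through anticommuting matrices. These fix no common line, so the supplement normalizes no non-trivial $p$-subgroup. This leaves no room for wild ramification at infinity, and tame covers of a torus are abelian. A complete proof is in Example \ref{EX2}.

So the supplement has to normalize enough $p$-subgroups. Our main goal is to turn this into an exact criterion for groups of Lie type in characteristic $p$, a class that contains all finite linear groups in characteristic $p$ whose degree is small compared to $p$. We do not answer the second part of Question \ref{Q1} for all finite groups; see Section \ref{S10}.

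The proofs build on two earlier methods. The use of iterated Laurent series fields to restrict Galois groups is due to Harbater and van der Put. We add control of the wild parts and a cohomological comparison of the different places at infinity. The construction of covers as pullbacks of Lang torsors is due to Nori (see \cite{Ka}). It is refined in \cite{BGV}, App.\ B, where products of opposite unipotent radicals, Weil restriction to $\Fp$, and Bertini's Theorem are used. We need an equivariant form of that construction. The word ``isotropic'' below reflects the known link between commuting automorphisms that stabilize a parabolic subgroup and isotropic groups over Laurent polynomial rings (see \cite{GP}), although no result of \cite{GP} is used.

\section{Notation, definitions, and main results}\label{S2}

We fix integers $n\ge t\ge 1$ and let $T:=\mathbb G_{m,k}^t$. For a connected variety $X$ over $k$, let $\pi_A(X)$ be the class of finite continuous quotients of $\pi_1(X)$. Let $O_p(G)$ be the largest normal $p$-subgroup of a finite group $G$.

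For $m$ prime to $p$, let $[m]:T\rightarrow T$ be the $m$-th power map. Let
$$\Lambda\cong\prod_{\ell\neq p}\mathbb Z_{\ell}^t$$
be the Galois group of the tower formed by these covers, and let $\tau:\pi_1(T)\rightarrow\Lambda$ be the natural surjection. All homomorphisms of profinite groups are continuous.

\begin{definition}\label{D1}
Let $G$ be a finite group.

\medskip
{\bf (1)} A {\it frame} of $G$ is a homomorphism $\varphi:\Lambda\rightarrow G$ such that $G=p(G)\varphi(\Lambda)$.

\smallskip
{\bf (2)} A frame $\varphi$ is {\it isotropic} if $\varphi(\Lambda)$ normalizes a $p$-subgroup of $G$ whose conjugates generate $p(G)$.

\smallskip
{\bf (3)} We say that $G$ is {\it of Lie type} if $Q:=p(G)/O_p(G)$ is perfect and $Q/Z(Q)$ is a (possibly empty) product of finite simple groups of Lie type in characteristic $p$.
\end{definition}

A frame amounts to $t$ commuting elements of order prime to $p$ that generate $G$ modulo $p(G)$. Thus (HP) says that $G$ has a frame. If $t=1$ and $G/p(G)$ is cyclic, then the Frattini argument gives a frame that normalizes a Sylow $p$-subgroup. So isotropy is no restriction over $\mathbb G_{m,k}$.

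\begin{theorem}\label{T1}
{\bf (1)} Let $G\in\pi_A(X_{t,n})$. Then $G$ has frames $\varphi_0,\ldots,\varphi_t$ and $p$-subgroups $P_0,\ldots,P_t$ such that $\varphi_i(\Lambda)$ normalizes $P_i$ for each $i$, and the conjugates of $P_0,\ldots,P_t$ generate $p(G)$.

\smallskip
{\bf (2)} For each prime $\ell\equiv 1\pmod p$ there is a solvable group $G=p(G)\rtimes(\mathbb Z/\ell\mathbb Z)^2$ of order $p\ell^5$ that belongs to no $\pi_A(X_{t,n})$.
\end{theorem}

By part (2), Condition (HP) is insufficient for all $p$ and all $n\ge t\ge 2$. It also follows that Pop's theorem fails over $\mathbb G_{m,k}^2$, even for split embedding problems with solvable kernel.

\begin{theorem}\label{T2}
Suppose that $p\ge 5$ and that the finite group $G$ is of Lie type. Then $G\in\pi_A(X_{t,n})$ iff $G$ has an isotropic frame.
\end{theorem}

The `only if' part of Theorem \ref{T2} is stronger than Theorem \ref{T1}(1), as one frame has to serve for all simple factors at once (see Example \ref{EX3}).

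\begin{corollary}\label{C1}
For each $N\ge 1$ there is a constant $c(N)$ such that the two statements below are true for all $p>c(N)$.

\medskip
{\bf (1)} A finite subgroup of $\GL_N(\overline{\mathbb F}_p)$ belongs to $\pi_A(X_{t,n})$ iff it has an isotropic frame.

\smallskip
{\bf (2)} Let $O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with residue field $\kappa$. A closed subgroup of $\GL_N(O)$ is a quotient of $\pi_1(X_{t,n})$ iff its image in $\GL_N(\kappa)$ has an isotropic frame.
\end{corollary}

Sections \ref{S3} and \ref{S4} contain preliminaries. Theorem \ref{T1} is proved in Section \ref{S5}. Section \ref{S6} constructs the covers. Theorem \ref{T2} and Corollary \ref{C1} are proved in Sections \ref{S7} and \ref{S8}. Section \ref{S9} has two further examples and Section \ref{S10} records what is left open.

\section{Group-theoretical preliminaries}\label{S3}

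We recall two classical results. The first combines Steinberg's theorems on Schur multipliers, isomorphisms, and automorphisms (see \cite{GLS}, Sects.\ 2.2, 2.5, and 6.1). The simple factors of $\mathcal G$ in it are Weil restrictions to $\Fp$, which makes the field automorphisms algebraic. For $p\ge 5$ there are no Suzuki or Ree groups, exceptional graph automorphisms, or exceptional multipliers.

\begin{fact}\label{F1}
Suppose that $p\ge 5$. Let $Q$ be a finite perfect group such that $Q/Z(Q)$ is a product of simple groups of Lie type in characteristic $p$. Then the universal central extension of $Q$ is $\mathcal G(\Fp)$ for a simply connected semisimple group $\mathcal G$ over $\Fp$. It is a direct product of quasi-simple groups and its center has order prime to $p$. The homomorphism $\Aut_{\Fp}(\mathcal G)\rightarrow\Aut\bigl(\mathcal G(\Fp)\bigr)$ is bijective.
\end{fact}

\begin{fact}[\cite{BT}, Sect.\ 3]\label{F2}
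Let $\mathcal G$ be a connected reductive group over $\Fp$ and let $P$ be a $p$-subgroup of $\mathcal G(\Fp)$. Then $P$ lies in the unipotent radical of a parabolic subgroup that is defined over $\Fp$ and is stable under all automorphisms of $\mathcal G$ that stabilize $P$.
\end{fact}

\begin{lemma}\label{L1}
A finite group $G$ has an isotropic frame iff $G/O_p(G)$ has one.
\end{lemma}

\begin{proof}
The image of an isotropic frame is an isotropic frame. Conversely, let $\overline{\varphi}$ be a frame of $G/O_p(G)$ that normalizes a $p$-subgroup $\overline{P}$ as in Definition \ref{D1}(2). By the Schur--Zassenhaus Theorem, $\overline{\varphi}(\Lambda)$ lifts isomorphically to a subgroup of $G$. This gives a frame of $G$ that normalizes the inverse image of $\overline{P}$. That inverse image is a $p$-group whose conjugates generate $p(G)$.
\end{proof}

Let $A$ be a finite group of order prime to $p$. We call an $A$-variety over $k$ {\it linear} if it is equivariantly isomorphic to a representation of $A$.

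\begin{lemma}\label{L2}
Let $A$ act by $\Fp$-automorphisms on a simply connected semisimple group $\mathcal G$ over $\Fp$. Let $P$ be an $A$-stable $p$-subgroup of $\mathcal G(\Fp)$ whose conjugates generate $\mathcal G(\Fp)$. Then $\mathcal G$ has smooth connected $A$-stable subgroups $U^+$ and $U^-$ over $\Fp$ with the two properties below.

\medskip
{\bf (1)} The groups $U^+(\Fp)$ and $U^-(\Fp)$ generate $\mathcal G(\Fp)$.

\smallskip
{\bf (2)} The $A$-varieties $U^+_k$ and $U^-_k$ are linear.
\end{lemma}

\begin{proof}
By Fact \ref{F2} there is an $A$-stable parabolic subgroup $\mathcal P^+$ whose unipotent radical $U^+$ contains $P$. The group $U^+(\Fp)$ acts simply transitively on the set of parabolic subgroups over $\Fp$ opposite to $\mathcal P^+$ (see \cite{Bo}, Props.\ 14.21 and 20.5). So the stabilizer of one of them in $U^+(\Fp)\rtimes A$ is a complement of $U^+(\Fp)$. It is conjugate to $A$ by the Schur--Zassenhaus Theorem. Hence there is an $A$-stable opposite $\mathcal P^-$. Let $U^-$ be its unipotent radical and let $L:=\mathcal P^+\cap\mathcal P^-$.

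The subgroup $H$ generated by $U^+(\Fp)$ and $U^-(\Fp)$ is normalized by $L(\Fp)$, and hence by $\mathcal P^+(\Fp)$ and $\mathcal P^-(\Fp)$. These two groups contain the rational points of two opposite Borel subgroups, so they generate $\mathcal G(\Fp)$. Thus $H$ is normal. It contains $P$, so part (1) holds.

Let $S$ be the largest central torus of $L_k$. There is a cocharacter of $S$ whose weights are positive on $\Lie(U_k^+)$ and negative on $\Lie(U_k^-)$. The sum $\lambda$ of its $A$-conjugates has the same property and is fixed by $A$. Conjugation by $\lambda$ contracts $U_k^+$ to the identity. So it gives $R:=\mathcal O(U_k^+)$ an $A$-stable grading $R=\bigoplus_{j\ge 0}R_j$ with $R_0=k$. Let $\mathfrak m:=\bigoplus_{j>0}R_j$. As $|A|$ is prime to $p$, $\mathfrak m^2$ has an $A$-stable graded complement $V$ in $\mathfrak m$. The equivariant homomorphism $\textup{Sym}(V)\rightarrow R$ is onto, by induction on the degree. As $U^+$ is smooth, we have $\dim_k(V)=\dim(R)$, so it is an isomorphism. The same argument with $-\lambda$ applies to $U^-$. So part (2) holds.
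\end{proof}

All our examples have the following form.

\begin{lemma}\label{L3}
Let $Q$ be a finite quasi-$p$ normal subgroup of a group $H$ and let $m$ be prime to $p$. Let $a,b\in H$ be such that $z:=aba^{-1}b^{-1}$ is central in $H$ and both $a^m$ and $b^m$ centralize $Q$. Let $G:=Q\rtimes(\mathbb Z/m\mathbb Z)^2$, where the standard generators $\alpha$ and $\beta$ act through conjugation by $a$ and $b$. Then for each frame $\varphi$ of $G$ there exist $a',b'\in H$ with $a'b'=zb'a'$ that normalize every subgroup of $Q$ normalized by $\varphi(\Lambda)$.
\end{lemma}

\begin{proof}
We have $p(G)=Q$, so $\varphi(\Lambda)$ contains elements $(g,\alpha)$ and $(h,\beta)$. They act on $Q$ through conjugation by $a':=ga$ and $b':=hb$. That they commute means that $g\cdot aha^{-1}=h\cdot bgb^{-1}$. We have
$$a'b'=(g\cdot aha^{-1})ab\quad\textup{and}\quad zb'a'=(h\cdot bgb^{-1})ab,$$
so this is equivalent to $a'b'=zb'a'$.
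\end{proof}

\section{Geometric preliminaries}\label{S4}

The next lemma removes the affine factor of $X_{t,n}$ (cf.\ \cite{Ka} and \cite{BGV}, App.\ B).

\begin{lemma}\label{L4}
For each $r\ge 0$ we have $\pi_A(T\times\mathbb A_k^r)=\pi_A(T)$.
\end{lemma}

\begin{proof}
Pulling back along the projection gives `$\supset$'. For `$\subset$', let $r\ge 1$ and let $Y\rightarrow T\times\mathbb A_k^r$ be a connected \'etale $G$-cover. Then $Y$ is irreducible and it dominates $\mathbb A_k^{t+r}$, where $t+r\ge 2$. By Bertini's Theorem (see \cite{Jo}, Part I, Thm.\ 6.3(4)), the inverse image in $Y$ of a general affine hyperplane is irreducible. The equation of a general hyperplane involves the last coordinate, so the hyperplane meets $T\times\mathbb A_k^r$ in a copy of $T\times\mathbb A_k^{r-1}$. We conclude by induction on $r$.
\end{proof}

\begin{fact}[\cite{Ha2}]\label{F3}
Let $X$ be a connected affine variety over $k$ of positive dimension. Let $G\rightarrow\overline{G}$ be a surjection of finite groups whose kernel is a $p$-group. Then each surjection $\pi_1(X)\rightarrow\overline{G}$ lifts to a surjection $\pi_1(X)\rightarrow G$.
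\end{fact}

\begin{proposition}\label{PR1}
Let $\pi:=\pi_1(T)$.

\medskip
{\bf (1)} There exist closed pro-$p$ subgroups $W_0,\ldots,W_t$ of $\pi$ and sections $s_0,\ldots,s_t:\Lambda\rightarrow\pi$ of $\tau$ such that $s_i(\Lambda)$ normalizes $W_i$ for each $i$, and $\Ker(\tau)$ is the closed normal subgroup generated by $W_0,\ldots,W_t$.

\smallskip
{\bf (2)} Let $M$ be a finite $\Lambda$-module of order prime to $p$, viewed as a $\pi$-module via $\tau$. For each section $s$ of $\tau$, the map $s^*:H^2(\pi,M)\rightarrow H^2(\Lambda,M)$ is bijective.
\end{proposition}

\begin{proof}
We view $T$ as the complement in $\mathbb P_k^t$ of the hyperplanes $H_i=\{x_i=0\}$, $0\le i\le t$. Fix $i$ and choose $i'\neq i$. Let $u_1,\ldots,u_t$ be the functions $x_j/x_{i'}$ with $j\neq i'$, ordered so that $u_1=x_i/x_{i'}$. They form a basis of the character group of $T$. Let
$$E:=k((u_t))\cdots((u_2))\quad\textup{and}\quad K_i:=E((u_1))\supset k(T).$$
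The field $K_i$ is henselian for a valuation with value group $\mathbb Z^t$ and residue field $k$. Its maximal tame extension is generated by the roots of $u_1,\ldots,u_t$ of order prime to $p$, and its ramification group is pro-$p$ (see \cite{EP}, Sect.\ 5.3). So the composite $\Gal(K_i^{\textup{sep}}/K_i)\rightarrow\pi\rightarrow\Lambda$ is onto and has a pro-$p$ kernel. It has a section by the profinite Schur--Zassenhaus Theorem. Let $W_i$ be the image of the kernel in $\pi$ and let $s_i$ be the resulting section of $\tau$. Then $s_i(\Lambda)$ normalizes $W_i$, and $W_i\subset\Ker(\tau)$.

We next check the following statement.

\medskip
{\bf ($*$)} {\it A connected \'etale Galois cover $Y\rightarrow T$ that splits over $K_i$ is unramified at the generic point of $H_i$.}

\medskip\noindent
Indeed, $k(Y)$ embeds in $K_i$ over $k(T)$. The $u_1$-adic valuation of $K_i$ induces a valuation of $k(Y)$ above $H_i$. Its ramification index is $1$ and its residue field is contained in $E$. The extension $k(u_2,\ldots,u_t)\subset E$ is separable, because all the derivations $\partial/\partial u_j$ extend to $E$. So the normalization of $\mathbb P^t_k$ in $k(Y)$, which is finite over $\mathbb P^t_k$, is \'etale at one point above the generic point of $H_i$. As the cover is Galois, it is \'etale at all such points. This proves ($*$).

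Now let $Y\rightarrow T$ be a connected \'etale Galois cover on which all the $W_i$ act trivially. Let $m$ be the prime-to-$p$ part of its degree. Each $\Gal(K_i^{\textup{sep}}/K_i)$ acts on $Y$ through $\Lambda/m\Lambda$. So $Y$ splits over $K_i':=K_i(u_1^{1/m},\ldots,u_t^{1/m})$. We write $[m]$ as $T'\rightarrow T$. Then $K_i'$ is the field attached to the torus $T'$ and the index $i$. Let $Y'$ be a connected component of $Y\times_TT'$. By ($*$) for $T'$ and the purity of the branch locus, $Y'$ extends to an \'etale cover of $\mathbb P_k^t$. That cover is trivial (see \cite{SGA1}, Exp.\ X, Thm.\ 3.1 and Exp.\ XI, Prop.\ 1.1). Thus $T'$ dominates $Y$, and $\Ker(\tau)$ acts trivially on $Y$. So part (1) holds.

For part (2), let $r$ be prime to $p$. By the K\"unneth formula, $H^j(T,\mathbb Z/r\mathbb Z)$ is the $j$-th exterior power of $H^1(T,\mathbb Z/r\mathbb Z)$, and $[m]^*$ acts on it as multiplication by $m^j$. So the limit of the tower of the covers $[m]$ has no higher cohomology with coefficients in $M$. The Hochschild--Serre spectral sequence then shows that the composite
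$$H^2(\Lambda,M)\xrightarrow{\tau^*}H^2(\pi,M)\rightarrow H^2(T,M)$$
is bijective. The second arrow is injective, by the same spectral sequence for the universal cover. Hence $\tau^*$ is bijective. As $s^*\circ\tau^*$ is the identity, part (2) holds.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

For part (1), Lemma \ref{L4} gives a surjection $\rho:\pi_1(T)\rightarrow G$. With the notation of Proposition \ref{PR1}(1), let $P_i:=\rho(W_i)$ and $\varphi_i:=\rho\circ s_i$. Then $\varphi_i(\Lambda)$ normalizes the $p$-group $P_i$. The conjugates of the $P_i$ generate $\rho\bigl(\Ker(\tau)\bigr)$, whose index in $G$ is prime to $p$. Therefore
\begin{equation}\label{EQ1}
\rho\bigl(\Ker(\tau)\bigr)=p(G).
\end{equation}
As $\pi_1(T)=\Ker(\tau)s_i(\Lambda)$, each $\varphi_i$ is a frame. So part (1) holds.

For part (2), let $\omega\in\mathbb F_{\ell}^{\ast}$ have order $p$. Let $Q\subset\GL_3(\mathbb F_{\ell})$ be the group of order $p\ell^3$ generated by
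$$a:=\begin{bmatrix}1&1&0\\0&1&0\\0&0&1\end{bmatrix},\quad b:=\begin{bmatrix}1&0&0\\0&1&1\\0&0&1\end{bmatrix},\quad d:=\begin{bmatrix}1&0&0\\0&\omega&0\\0&0&1\end{bmatrix}.$$
The element $z:=aba^{-1}b^{-1}$ is central in $Q$ and has order $\ell$. The commutators of $d$ with $a$ and with $b$ are non-trivial powers of $a$ and of $b$. So the conjugates of $d$ generate $Q$, and $Q$ is quasi-$p$. Let $G:=Q\rtimes(\mathbb Z/\ell\mathbb Z)^2$ be as in Lemma \ref{L3}, with $H=Q$ and $m=\ell$. It is solvable of order $p\ell^5$.

Each non-trivial $p$-subgroup of $G$ is conjugate in $Q$ to $\langle d\rangle$. The normalizer of $\langle d\rangle$ in $Q$ is the abelian group $\langle d\rangle\times\langle z\rangle$. So no two elements of $Q$ with commutator $z$ normalize a non-trivial $p$-subgroup. By Lemma \ref{L3}, no frame of $G$ does. As $p(G)\neq 1$, part (2) follows from part (1).\qed

\section{On equivariant pullbacks of Lang torsors}\label{S6}

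\begin{proposition}\label{PR2}
Let $m$ be prime to $p$. Let $A:=\Lambda/m\Lambda$ act by $\Fp$-automorphisms on a smooth connected linear algebraic group $\mathcal G$ over $\Fp$. Let $U^+$ and $U^-$ be smooth connected $A$-stable subgroups over $\Fp$ that satisfy (1) and (2) of Lemma \ref{L2}. Then $\mathcal G(\Fp)\rtimes A\in\pi_A(T)$.
\end{proposition}

\begin{proof}
Let $F$ be the Frobenius endomorphism of $\mathcal G_k$ given by the $\Fp$-structure. By Lang's Theorem, the morphism $\mathcal L:\mathcal G_k\rightarrow\mathcal G_k$, $g\mapsto gF(g)^{-1}$, is an \'etale torsor under right translations by $\mathcal G(\Fp)$ (see \cite{Bo}, Sect.\ 16). It commutes with $A$. Let $V:=U_k^+\times U_k^-$ and let
$$Z:=\{(u,v,g)\in V\times\mathcal G_k\mid \mathcal L(g)=uv\}.$$
Then $Z\rightarrow V$ is a $\mathcal G(\Fp)$-torsor.

Let $Z^0$ be the connected component of $Z$ through $(1,1,1)$. It contains the image of the connected variety $U_k^+$ under the morphism $g\mapsto(\mathcal L(g),1,g)$. So it contains $(1,1,g)$ for each $g\in U^+(\Fp)$, and therefore $U^+(\Fp)$ stabilizes $Z^0$. In the same way $U^-(\Fp)$ stabilizes $Z^0$. These two groups generate $\mathcal G(\Fp)$, which permutes the components of $Z$ transitively. Thus $Z$ is connected.

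We write $[m]$ as an $A$-torsor $T'\rightarrow T$. The group $\Gamma:=\mathcal G(\Fp)\rtimes A$ acts on the connected variety $T'\times Z$ as follows. The group $A$ acts diagonally, and $\gamma\in\mathcal G(\Fp)$ acts by $(x,u,v,g)\mapsto(x,u,v,g\gamma^{-1})$. This action is free, because $A$ acts freely on $T'$ and $\mathcal G(\Fp)$ acts freely on $Z$. Its quotient is $(T'\times V)/A$.

As $V$ is linear and $A$ is abelian of order prime to $p$, $V$ has coordinates $y_1,\ldots,y_r$ on which $A$ acts through characters. Every character of $A$ occurs on a monomial of $T'$. After dividing each $y_j$ by a suitable monomial we get an $A$-equivariant isomorphism $T'\times V\cong T'\times\mathbb A_k^r$, where $A$ acts trivially on $\mathbb A_k^r$. So $(T'\times V)/A\cong T\times\mathbb A_k^r$ and $\Gamma\in\pi_A(T\times\mathbb A_k^r)$. The proposition follows from Lemma \ref{L4}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

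By Lemma \ref{L4} we can replace $X_{t,n}$ by $T$. By Fact \ref{F3} and Lemma \ref{L1} we can assume that $O_p(G)=1$. Let $Q:=p(G)$ and let
$$1\rightarrow M\rightarrow\widetilde Q=\mathcal G(\Fp)\rightarrow Q\rightarrow 1$$
be its universal central extension (see Fact \ref{F1}). The action of $G$ on $Q$ by conjugation lifts uniquely to an action on $\widetilde Q$, and hence to an action on $\mathcal G$.

\subsection{The `if' part}
Let $\varphi$ be a frame that normalizes a $p$-subgroup $P$ whose $G$-conjugates generate $Q$. As $G=Q\varphi(\Lambda)$, the $Q$-conjugates of $P$ already generate $Q$. Choose $m$ prime to $p$ such that $\varphi$ factors through $A:=\Lambda/m\Lambda$. Then $A$ acts on $\mathcal G$, and $G$ is a quotient of $\widetilde Q\rtimes A$.

The group $M$ is central of order prime to $p$. So the inverse image of $P$ in $\widetilde Q$ has a unique Sylow $p$-subgroup $\widetilde P$, which is therefore $A$-stable. The normal closure $N$ of $\widetilde P$ in $\widetilde Q$ satisfies $NM=\widetilde Q$. As $\widetilde Q$ is perfect, we get $N=\widetilde Q$. Lemma \ref{L2} and Proposition \ref{PR2} now give $\widetilde Q\rtimes A\in\pi_A(T)$. Hence $G\in\pi_A(T)$.

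\subsection{The `only if' part}
Let $\rho:\pi=\pi_1(T)\rightarrow G$ be onto. Let $W_i$ and $s_i$ be as in Proposition \ref{PR1}(1). We let $\Lambda$ act on $Q$ and on $\widetilde Q$ through the frame $\varphi_0:=\rho\circ s_0$. We have $\pi=\Ker(\tau)\rtimes s_0(\Lambda)$. So, by Equation (\ref{EQ1}), there is a surjection
$$\sigma:\pi\rightarrow Q\rtimes\Lambda,\qquad \sigma\bigl(gs_0(\lambda)\bigr)=\bigl(\rho(g),\lambda\bigr)\quad\textup{for }g\in\Ker(\tau)\textup{ and }\lambda\in\Lambda.$$

We first lift $\sigma$ through the extension
$$1\rightarrow M\rightarrow\widetilde Q\rtimes\Lambda\rightarrow Q\rtimes\Lambda\rightarrow 1.$$
The group $Q\rtimes\Lambda$ acts on $M$ through $\Lambda$. So the obstruction is a class in $H^2(\pi,M)$, with $\pi$ acting via $\tau$. Its pullback by $s_0$ vanishes, because $\sigma\circ s_0$ is the map $\lambda\mapsto(1,\lambda)$, which lifts. By Proposition \ref{PR1}(2) the class itself vanishes. Let $\widetilde{\sigma}:\pi\rightarrow\widetilde Q\rtimes\Lambda$ be a lift.

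We write $\widetilde Q=Q_1\times\cdots\times Q_r$, where each $Q_j$ is the product of one $\Lambda$-orbit of quasi-simple factors. Then $\widetilde Q\rtimes\Lambda$ is the fiber product over $\Lambda$ of the groups $Q_j\rtimes\Lambda$. Let $\sigma_j:\pi\rightarrow Q_j\rtimes\Lambda$ be the components of $\widetilde{\sigma}$.

We have $\widetilde{\sigma}\bigl(\Ker(\tau)\bigr)M=\widetilde Q$ and $Q_j$ is not abelian. So $\sigma_j$ is non-trivial on $\Ker(\tau)$. By Proposition \ref{PR1}(1) there is an index $i(j)$ such that $P_j:=\sigma_j(W_{i(j)})$ is a non-trivial $p$-subgroup of $Q_j$. It is normalized by the image of the section
$$\psi_j:=\sigma_j\circ s_{i(j)}:\Lambda\rightarrow Q_j\rtimes\Lambda.$$
The center of $Q_j$ has order prime to $p$, so $P_j$ has a non-central projection to some quasi-simple factor. The normal closure of $P_j$ in $Q_j\rtimes\Lambda$ contains this factor and its $\Lambda$-conjugates, so it is $Q_j$.

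The sections $\psi_1,\ldots,\psi_r$ define one section $\psi:\Lambda\rightarrow\widetilde Q\rtimes\Lambda$ of the fiber product. Its image normalizes the $p$-group $P_1\times\cdots\times P_r$, whose conjugates in $\widetilde Q\rtimes\Lambda$ generate $\widetilde Q$. Let $\varepsilon:\widetilde Q\rtimes\Lambda\rightarrow G$ be the surjection given by $\widetilde Q\rightarrow Q$ and $\varphi_0$. Then $\varepsilon\circ\psi$ is an isotropic frame of $G$.\qed

\section{Proof of Corollary \ref{C1}}\label{S8}

By \cite{LP}, Thm.\ 0.2, there is a constant $J(N)$, independent of $p$, such that each finite subgroup $G$ of $\GL_N(\overline{\mathbb F}_p)$ has normal subgroups $G_3\subset G_2\subset G_1$ with these properties: $[G:G_1]\le J(N)$; $G_1/G_2$ is a (possibly empty) product of simple groups of Lie type in characteristic $p$; $G_2/G_3$ is abelian of order prime to $p$; and $G_3$ is a $p$-group. Let $c(N):=\max\bigl(J(N),N,3\bigr)$ and let $p>c(N)$.

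For part (1), by Theorem \ref{T2} it is enough to show that $G$ is of Lie type. The group $G/O_p(G)$ acts faithfully on the semisimplification of $\overline{\mathbb F}_p^N$. So we can assume that $O_p(G)=1$, and hence that $G_3=1$. Let $Q:=p(G)$. As $p>J(N)$, we have $Q\subset G_1$. As $G_1/G_2$ is generated by its $p$-elements, $Q$ maps onto it.

The group $G$ permutes the characters of $G_2$ that occur in $\overline{\mathbb F}_p^N$, and an element that fixes all of them centralizes $G_2$. There are at most $N<p$ such characters, so $Q$ centralizes $G_2$. Thus $Q$ is a central extension of $G_1/G_2$ by $Q\cap G_2$. Its abelianization is a quotient of $Q\cap G_2$ and is generated by $p$-elements, so it is trivial. Therefore $G$ is of Lie type and part (1) holds.

In part (2), the `only if' part follows from part (1). For the `if' part, let $\Gamma$ be the closed subgroup and let $\Gamma_j$ be its image modulo the $j$-th power of the maximal ideal of $O$. Part (1) gives a surjection $\pi_1(X_{t,n})\rightarrow\Gamma_1$. The kernel of each $\Gamma_{j+1}\rightarrow\Gamma_j$ is a $p$-group. So Fact \ref{F3} gives compatible surjections onto all the $\Gamma_j$, and hence a surjection onto $\Gamma$.\qed

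\section{Further examples}\label{S9}

The first example works for all $p$ and contains Example \ref{EX1}.

\begin{example}\label{EX2}
Suppose that $t\ge 2$. Let $q$ be a power of $p$, let $m\ge 2$ divide $q-1$, and let $\zeta\in\mathbb F_q^{\ast}$ have order $m$. Let $a$ and $b$ act on the basis $(e_i)_{i\in\mathbb Z/m\mathbb Z}$ of $\mathbb F_q^m$ by $ae_i=\zeta^ie_i$ and $be_i=e_{i+1}$. So $ab=\zeta ba$. We let them act diagonally on $(\mathbb F_q^m)^r$ and we form
$$G_r:=\SL_{mr}(\mathbb F_q)\rtimes(\mathbb Z/m\mathbb Z)^2$$
as in Lemma \ref{L3}, with $H=\GL_{mr}(\mathbb F_q)$. All these groups satisfy (HP). We show that $G_r\in\pi_A(X_{t,n})$ iff $r\ge 2$.

Let $r=1$ and let $P$ be a $p$-subgroup normalized by a frame. The fixed space of $P$ in $\mathbb F_q^m$ is non-zero. By Lemma \ref{L3} it is stable under two matrices with $a'b'=\zeta b'a'$. Taking determinants on it, we see that its dimension is divisible by $m$. So $P=1$, and $G_1\notin\pi_A(X_{t,n})$ by Theorem \ref{T1}(1).

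Let $r\ge 2$. The upper and lower block unipotent subgroups for the decomposition $\mathbb F_q^m\oplus(\mathbb F_q^m)^{r-1}$ are vector groups on which $a$ and $b$ act linearly. Their rational points generate $\SL_{mr}(\mathbb F_q)$, as each remaining elementary matrix is a commutator of two of their elements. We apply Proposition \ref{PR2} to the Weil restrictions to $\Fp$, with $\Lambda/m\Lambda$ acting through a surjection onto $(\mathbb Z/m\mathbb Z)^2$. This gives $G_r\in\pi_A(T)=\pi_A(X_{t,n})$.
\end{example}

The second example shows that the condition of Theorem \ref{T1}(1) is itself not sufficient.

\begin{example}\label{EX3}
Suppose that $p\ge 5$ and $t\ge 2$. Let $S:=\SL_2(\Fp)$ and let $a,b\in S$ generate a quaternion group of order $8$. Let $Q:=(S\times S)/\langle(-1,-1)\rangle$. Let $G:=Q\rtimes(\mathbb Z/2\mathbb Z)^2$ be obtained from Lemma \ref{L3} with $H=Q$ and the elements $(a,1)$ and $(b,1)$. Here $z=(-1,1)=(1,-1)$ in $Q$.

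The pair $(1,\alpha)$, $(1,\beta)$ defines a frame that centralizes the second factor of $Q$. The involutions $\bigl((a^{-1},a),\alpha\bigr)$ and $\bigl((b^{-1},b),\beta\bigr)$ commute, by the computation in the proof of Lemma \ref{L3}. They define a frame that centralizes the first factor. So $G$ satisfies the conclusion of Theorem \ref{T1}(1).

However, two elements of $Q$ with commutator $z$ have anticommuting components in one of the two factors. As in Example \ref{EX2}, a $p$-subgroup that they normalize lies in the other factor, which is normal in $G$. So $G$ has no isotropic frame, and $G\notin\pi_A(X_{t,n})$ by Theorem \ref{T2}.
\end{example}

\section{Appendix: open problems}\label{S10}

\noindent
{\bf P1.} Does every finite group with an isotropic frame belong to $\pi_A(X_{t,n})$? For $t=1$ this holds by \cite{Ha1}. For $t=2$ we do not know the answer even for solvable groups.

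\smallskip\noindent
{\bf P2.} Does every group in $\pi_A(X_{t,n})$ have an isotropic frame? The argument of Section \ref{S7} that merges several frames into one uses the product decomposition of $\widetilde Q$.

\smallskip\noindent
{\bf P3.} Find the analog of Corollary \ref{C1} for the complement of more than $n+1$ hyperplanes in general position in $\mathbb P_k^n$.

\end{document}
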